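# A short proof of Pál's theorems on the Eisenstein ideal of Drinfeld modular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Pál on the Eisenstein ideal of the Drinfeld modular curve of prime level $\mathfrak p$: its index is $N(\mathfrak p)$, and it is locally principal. The index is read off from two linear relations between Hecke operators and one character of $\Gamma_0(\mathfrak p)$. A local generator comes from the fact that the image of the associated Galois representation is topologically generated by two elements.

*2020 Mathematics Subject Classification.* 11G18 (primary), 11G09 (secondary).

## 1. Introduction

**Notation 1.1.** Fix a finite field $\mathbb F_q$ of characteristic $p$, and put $\mathbf A=\mathbb F_q[T]$ and $F=\mathbb F_q(T)$. Ideals of $\mathbf A$ are non-zero and are identified with their monic generators. We write $|\mathfrak m|=q^{\deg\mathfrak m}$, and $J_0(\mathfrak n)$ for the Jacobian of the Drinfeld modular curve $X_0(\mathfrak n)$. Fix a prime $\mathfrak p$ of degree $d$. The Hecke operators $T_{\mathfrak q}$, for primes $\mathfrak q\neq\mathfrak p$, generate a ring $\mathbb T(\mathfrak p)$ of endomorphisms of $J_0(\mathfrak p)$. The elements $\eta_{\mathfrak q}=T_{\mathfrak q}-1-|\mathfrak q|$ generate its Eisenstein ideal $\mathfrak E(\mathfrak p)$. Put
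$$N(\mathfrak p)=\begin{cases}(q^d-1)/(q-1),&\text{if $d$ is odd,}\\ (q^d-1)/(q^2-1),&\text{if $d$ is even.}\end{cases}$$
The purpose of this paper is to give simple proofs of the main results of Pál's paper [15]. The first is the following

**Theorem 1.2.** *The ring $\mathbb T(\mathfrak p)/\mathfrak E(\mathfrak p)$ is isomorphic to $\mathbb Z/N(\mathfrak p)\mathbb Z$.*

Since $N(\mathfrak p)$ is prime to $p$, this gives

**Corollary 1.3.** *A double-cuspidal Drinfeld modular form of weight two, type one and level $\mathfrak p$ which is fixed by all the $T_{\mathfrak q}$, $\mathfrak q\ne\mathfrak p$, is zero.*

We also recover Pál's extension to square-free level (Theorem 3.6). The second main result is

**Theorem 1.4.** *The ideal $\mathfrak E(\mathfrak p)$ is principal in every localization of $\mathbb T(\mathfrak p)$ at a prime ideal.*

Both theorems are analogues of results of Mazur [13]; see [3] for a survey of the subject. In [14] Pál found the index up to a power of $p$, and proved by Eisenstein descent that $\mathbb T(\mathfrak p)$ is Gorenstein at the Eisenstein primes. In [15] he removed the power of $p$ through a theorem on abelian varieties with ordinary or multiplicative reduction everywhere, which rests on Dieudonné theory and Zarhin's isogeny theorem. He then proved Theorem 1.4 twice. One proof combines modular symbols with the main results of [14]. The other, modelled on Calegari and Emerton [5], constructs a universal deformation ring, maps it onto a Hecke algebra and bounds its tangent space. We know of no other proofs for arbitrary $\mathfrak p$.

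We use no result of [14] or [15]. Our proof of Theorem 1.2 takes place on the Bruhat–Tits tree. It needs no Eisenstein series or cuspidal divisor, and it treats all prime factors of the index at once, $p$ included. The sum of the operators $T_{\mathfrak m}$ with $\deg\mathfrak m\le k$ vanishes for $k=d-2$ and $k=d-1$. Modulo $\mathfrak E(\mathfrak p)$ these two sums are integers whose greatest common divisor is $N(\mathfrak p)$. The opposite divisibility comes from the character of $\Gamma_0(\mathfrak p)$ that defines the Shimura subgroup, which also appears in [13] and in Definition 5.8 of [15].

The vanishing itself is not new: it expresses the classical fact that the $L$-function of a cusp form is a polynomial of known degree. We derive it from the Fourier theory of Gekeler [8]. The closest earlier work is that of Papikian and Wei [17], who use the relation for levels of degree three, and that of Armana [1], [2] on such sums of Hecke operators.

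For Theorem 1.4 we take as known the Galois representation on the Tate module of $J_0(\mathfrak p)$, as does [15]. At an Eisenstein prime its image is generated by a Frobenius element $\sigma$ at $\infty$ and an inertia element $\tau$ at $\mathfrak p$. The traces of $\sigma$ and $\tau$ are integers, so every trace is a polynomial in the trace of $\sigma\tau$, and this gives the generator. The residue characteristic $2$ and the divisors of $q-1$ need no separate treatment, and the Gorenstein property is a consequence of the argument.

Our generation lemma is a non-abelian form of Lemma 8.4 of [15]. The use of Frattini quotients to find generators in such problems goes back to Boston [4], and our trace computation is a special case of the theorem of Vogt and Fricke (see [10]). We do not reprove the identification of the deformation ring with the Hecke algebra in [15], which is not needed for the theorems above.

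**Contents 1.5.** In the second chapter we prove the linear relations between Hecke operators. The third chapter contains the proofs of Theorem 1.2, its corollary and its square-free variant. In the fourth chapter we prove Theorem 1.4 and determine which elements $\eta_{\mathfrak q}$ are local generators.

## 2. Harmonic cochains

**Definition 2.1.** Let $F_\infty=\mathbb F_q((\upsilon))$, where $\upsilon=1/T$, and let $\mathcal T$ be the Bruhat–Tits tree of $PGL_2(F_\infty)$. Fix a proper ideal $\mathfrak n$, and let $\Gamma_0(\mathfrak n)\subset GL_2(\mathbf A)$ consist of the matrices that are upper triangular modulo $\mathfrak n$. This group acts on $\mathcal T$ without inversion and with finite stabilizers, and the quotient is a finite graph with finitely many half-lines attached (chapter II of [18]). Let $H(\mathfrak n)$ be the group of cuspidal harmonic cochains. These are the $\Gamma_0(\mathfrak n)$-invariant $\mathbb Z$-valued functions $\mu$ on the oriented edges of $\mathcal T$ which have finite support modulo $\Gamma_0(\mathfrak n)$ and satisfy
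$$\mu(\overline e)=-\mu(e),\qquad\sum_{o(e)=v}\mu(e)=0$$
for all edges $e$ and vertices $v$. Here $o(e)$ is the origin of $e$, and $\overline e$ is the reversed edge.

The ends of $\mathcal T$ form the set $\mathbb P^1(F_\infty)$. Attach to an edge the set of ends to which it leads. This identifies the edges, equivariantly, with the discs $u+D_k$ and their complements, where $u\in F_\infty$ and $D_k=\upsilon^k\mathbb F_q[[\upsilon]]$. We may therefore regard $\mu\in H(\mathfrak n)$ as a finitely additive measure of total mass zero on $\mathbb P^1(F_\infty)$, invariant under the Möbius action of $\Gamma_0(\mathfrak n)$.

**Definition 2.2.** For an ideal $\mathfrak m$ put $(T_{\mathfrak m}\mu)(e)=\sum_\alpha\mu(\alpha e)$, where $\alpha$ runs through the matrices $\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$ over $\mathbf A$ with $a,c$ monic, $ac=\mathfrak m$, $a$ prime to $\mathfrak n$ and $\deg b<\deg c$. We need the following standard facts (see [8], [9]). The $T_{\mathfrak m}$ are commuting endomorphisms of the finitely generated free group $H(\mathfrak n)$, and
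$$\sum_{\mathfrak m}T_{\mathfrak m}t^{\deg\mathfrak m}=\prod_{\mathfrak q\nmid\mathfrak n}\big(1-T_{\mathfrak q}t^{\deg\mathfrak q}+|\mathfrak q|t^{2\deg\mathfrak q}\big)^{-1}\prod_{\mathfrak q\mid\mathfrak n}\big(1-T_{\mathfrak q}t^{\deg\mathfrak q}\big)^{-1}.\tag{2.2.1}$$
This identity encodes the usual multiplicativity and prime-power recursions. The $T_{\mathfrak q}$ with $\mathfrak q\nmid\mathfrak n$ are self-adjoint for the Petersson product.

By the uniformization of $J_0(\mathfrak n)$ ([6], [9]), an integral polynomial in the $T_{\mathfrak q}$, $\mathfrak q\nmid\mathfrak n$, vanishes on $J_0(\mathfrak n)$ if and only if it vanishes on $H(\mathfrak n)$. The same holds for the new quotient and the new subspace. In particular we regard $\mathbb T(\mathfrak p)$ as a subring of $\operatorname{End}(H(\mathfrak p))$. It is reduced, and free of finite rank over $\mathbb Z$.

**Notation 2.3.** Fix a non-trivial character $\psi_0:\mathbb F_q\to\mathbb C^*$ and put $\psi(\sum a_i\upsilon^i)=\psi_0(a_1)$. We have $F_\infty=\mathbf A\oplus D_1$. The characters of $F_\infty/\mathbf A$ are the functions $\psi(nx)$ with $n\in\mathbf A$. For $k\ge1$, those trivial on $D_k$ are given by the $q^{k-1}$ polynomials $n$ with $\deg n\le k-2$, zero included. Every $\mu\in H(\mathfrak n)$ is invariant under translation by $\mathbf A$, so we can define
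$$c_n(\mu)=\int_{F_\infty/\mathbf A}\psi(nx)\,d\mu(x).$$
Invariance under $x\mapsto\lambda x$ shows that $c_{\lambda n}(\mu)=c_n(\mu)$ for $\lambda\in\mathbb F_q^*$. By the orthogonality of characters,
$$\mu(u+D_k)=q^{1-k}\sum_{\deg n\le k-2}c_n(\mu)\psi(-nu)\qquad(k\geq1).\tag{2.3.1}$$
Hence $\mu$ is determined by the numbers $c_n(\mu)$.

**Lemma 2.4.** *For every $\mu\in H(\mathfrak n)$ the following holds:*

(i) *$\mu(D_k)=0$ if $k\le1$ or $k\ge\deg\mathfrak n$; in particular $c_0(\mu)=0$,*

(ii) *$c_1(T_{\mathfrak m}\mu)=c_{\mathfrak m}(\mu)$ for every $\mathfrak m$.*

**Proof.** For $k\le1$ the disc $D_k$ is a disjoint union of $q^{1-k}$ translates of $D_1$ by elements of $\mathbf A$, so $\mu(D_k)=q^{1-k}\mu(D_1)$. A cuspidal cochain takes only finitely many values on edges, so all these numbers are zero. The involution $w(x)=1/(\mathfrak nx)$ normalizes $\Gamma_0(\mathfrak n)$, so $\mu\circ w\in H(\mathfrak n)$. It maps $D_j$ onto the complement of $D_{\deg\mathfrak n+1-j}$. Applying what we just proved to $\mu\circ w$ and $j\le1$ gives the rest of (i).

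For (ii), write $T_{\mathfrak m}\mu$ as the sum over $(a,c)$ of the measures $U\mapsto\sum_b\mu((aU+b)/c)$. The term indexed by $(a,c)$ is invariant under translation by $a^{-1}\mathbf A$. If $a\ne1$, then $\psi$ is non-trivial on this group, so the term contributes nothing to $c_1$. The term with $a=1$ is the push-forward of $\mu$ under multiplication by $\mathfrak m$ on $F_\infty/\mathbf A$, so it contributes $c_{\mathfrak m}(\mu)$. $\square$

**Proposition 2.5.** *The operator $S_k=\sum_{\deg\mathfrak m\le k}T_{\mathfrak m}$ is zero on $H(\mathfrak n)$ for every $k\ge\deg\mathfrak n-2$.*

**Proof.** By (2.3.1) and Lemma 2.4, every $\mu\in H(\mathfrak n)$ satisfies
$$0=\mu(D_{k+2})=q^{-1-k}(q-1)\sum_{\deg\mathfrak m\le k}c_{\mathfrak m}(\mu)=q^{-1-k}(q-1)\,c_1(S_k\mu).$$
Applying this to $T_{\mathfrak m}\mu$ gives $c_{\mathfrak m}(S_k\mu)=c_1(S_kT_{\mathfrak m}\mu)=0$ for every $\mathfrak m$. Hence $S_k\mu=0$. $\square$

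## 3. The index of the Eisenstein ideal

**Proposition 3.1.** *The integer $N(\mathfrak p)$ lies in $\mathfrak E(\mathfrak p)$.*

**Proof.** If $\deg\mathfrak m<d$, then $\mathfrak m$ is prime to $\mathfrak p$. By (2.2.1) the operator $T_{\mathfrak m}$ then lies in $\mathbb T(\mathfrak p)$ and is congruent to $\sum_{\mathfrak a\mid\mathfrak m}|\mathfrak a|$ modulo $\mathfrak E(\mathfrak p)$. There are $q^i$ ideals of degree $i$, so for $-1\le k<d$ we get
$$S_k\equiv\sum_{j=0}^k\sum_{i=0}^jq^{2i}q^{j-i}=\sum_{j=0}^kq^j\,\frac{q^{j+1}-1}{q-1}=\frac{(q^{k+1}-1)(q^{k+2}-1)}{(q-1)(q^2-1)}\pmod{\mathfrak E(\mathfrak p)}.$$
By Proposition 2.5 the integers on the right for $k=d-2$ and $k=d-1$ lie in $\mathfrak E(\mathfrak p)$. So does their greatest common divisor, which is
$$\frac{(q^d-1)\gcd(q^{d-1}-1,\,q^{d+1}-1)}{(q-1)(q^2-1)}=\frac{(q^d-1)(q^{\gcd(d-1,2)}-1)}{(q-1)(q^2-1)}=N(\mathfrak p).\qquad\square$$

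**Definition 3.2.** Put $\Gamma=\Gamma_0(\mathfrak p)$ and $Y=\Gamma\backslash\mathcal T$. The quotient of $\Gamma$ by the subgroup generated by the vertex stabilizers is the free group $\pi_1(Y)$ (section I.5.4 of [18]), which has finite rank here.

For a prime $\mathfrak q\ne\mathfrak p$ let $\alpha_0,\dots,\alpha_{|\mathfrak q|}$ be the matrices defining $T_{\mathfrak q}$. They represent the cosets $\Gamma\alpha$ in a double coset of $\Gamma$. Thus each $\gamma\in\Gamma$ determines elements $\gamma_i\in\Gamma$ and a permutation $i\mapsto i'$ such that
$$\alpha_i\gamma=\gamma_i\alpha_{i'}.\tag{3.2.1}$$
For any abelian group $M$, the usual action of $T_{\mathfrak q}$ on $\operatorname{Hom}(\Gamma,M)$ is given by $(T_{\mathfrak q}h)(\gamma)=\sum_ih(\gamma_i)$.

**Lemma 3.3.** *These operators make $\operatorname{Hom}(\Gamma,\mathbb Z)$ a $\mathbb T(\mathfrak p)$-module.*

**Proof.** It suffices to give a Hecke-equivariant isomorphism $H(\mathfrak p)\otimes\mathbb Q\to\operatorname{Hom}(\Gamma,\mathbb Q)$. Given $\mu$, choose a function $f$ on the vertices of $\mathcal T$ whose increment along each edge $e$ is $\mu(e)$. Then $h_\mu(\gamma)=f(\gamma v)-f(v)$ is independent of $v$ and is a homomorphism. The function $\sum_if(\alpha_iv)$ has increments $T_{\mathfrak q}\mu$, so (3.2.1) gives $h_{T_{\mathfrak q}\mu}=T_{\mathfrak q}h_\mu$.

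Since the stabilizers are finite, $\operatorname{Hom}(\Gamma,\mathbb Q)=H^1(Y,\mathbb Q)$, and $h_\mu$ is the class of the cochain $\mu$ on $Y$. Let $\Gamma_e$ be the stabilizer of a lift of the edge $e$ of $Y$. Harmonicity at a vertex $v$ of $Y$ reads $\sum_{o(e)=v}\mu(e)/|\Gamma_e|=0$. Hence
$$\mu\longmapsto\sum_e\frac{\mu(e)}{|\Gamma_e|}\,e,$$
with one orientation chosen for each edge, identifies $H(\mathfrak p)\otimes\mathbb Q$ with $H_1(Y,\mathbb Q)$. The value of $h_\mu$ on this cycle is $\sum\mu(e)^2/|\Gamma_e|$, which is positive unless $\mu=0$. So $\mu\mapsto h_\mu$ is an injection between spaces of the same finite dimension. $\square$

**Definition 3.4.** Let $\mathbf f=\mathbf A/\mathfrak p$, and let $\mathbf f_0$ be the subfield of elements of degree at most two over $\mathbb F_q$. The group $\mathbf f^*/\mathbf f_0^*$ is cyclic of order $N(\mathfrak p)$. Fix a surjection $s:\mathbf f^*\to\mathbb Z/N(\mathfrak p)\mathbb Z$ with kernel $\mathbf f_0^*$.

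Suppose that $\alpha$ is a matrix over $\mathbf A$ whose reduction modulo $\mathfrak p$ is invertible and upper triangular. Let $\delta(\alpha)\in\mathbf f^*$ be the lower right entry of the reduction, and put $h(\alpha)=s(\delta(\alpha))$. Then $h(\alpha\beta)=h(\alpha)+h(\beta)$.

**Proposition 3.5.** *Every integer in $\mathfrak E(\mathfrak p)$ is divisible by $N(\mathfrak p)$.*

**Proof.** Write $N=N(\mathfrak p)$ and $L=\operatorname{Hom}(\Gamma,\mathbb Z)$. The homomorphism $h:\Gamma\to\mathbb Z/N\mathbb Z$ is surjective, because $(\mathfrak p,c)$ is the bottom row of an element of $\Gamma$ for every $c$ prime to $\mathfrak p$.

If $\gamma\in\Gamma$ has finite order, its trace and determinant are elements of $\mathbf A$ algebraic over $\mathbb F_q$, so they lie in $\mathbb F_q$. Since $\delta(\gamma)$ is an eigenvalue of the reduction of $\gamma$, it lies in $\mathbf f_0$. Therefore $h$ factors through the free group $\pi_1(Y)$, and so lifts to $L$. Thus $h$ is an element of order $N$ in the $\mathbb T(\mathfrak p)$-module $L/NL\subseteq\operatorname{Hom}(\Gamma,\mathbb Z/N\mathbb Z)$.

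Apply $h$ to (3.2.1) and sum over $i$. The terms $h(\alpha_i)$ cancel, leaving $T_{\mathfrak q}h=(1+|\mathfrak q|)h$. So $\mathfrak E(\mathfrak p)$ annihilates an element of order $N$. $\square$

**Proof of Theorem 1.2.** Each $T_{\mathfrak q}$ is congruent to an integer modulo $\mathfrak E(\mathfrak p)$, so the map $\mathbb Z\to\mathbb T(\mathfrak p)/\mathfrak E(\mathfrak p)$ is surjective. Its kernel is $N(\mathfrak p)\mathbb Z$ by Propositions 3.1 and 3.5. $\square$

**Proof of Corollary 1.3.** The forms in question are the holomorphic differentials on $X_0(\mathfrak p)$ (chapter 2 of [9]), so they form a $\mathbb T(\mathfrak p)$-module killed by $p$. A form fixed by every $T_{\mathfrak q}$ is killed by $\mathfrak E(\mathfrak p)$, hence by $N(\mathfrak p)$, which is prime to $p$. $\square$

The same relations give Theorem 4.5 of [15]. For square-free $\mathfrak n$, let $\mathbb T(\mathfrak n)$ be the ring generated by the $T_{\mathfrak q}$, $\mathfrak q\nmid\mathfrak n$, acting on the new subspace of $H(\mathfrak n)\otimes\mathbb Q$. Let $\mathfrak E(\mathfrak n)$ be its ideal generated by the corresponding $\eta_{\mathfrak q}$.

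**Theorem 3.6.** *If $\mathfrak n$ is square-free, then $\mathfrak E(\mathfrak n)$ has finite index prime to $p$ in $\mathbb T(\mathfrak n)$.*

**Proof.** The quotient is cyclic, so it suffices to show that no maximal ideal contains both $p$ and $\mathfrak E(\mathfrak n)$. Suppose that one does. By Atkin–Lehner theory (see chapter 2 of [16]), for each prime $\mathfrak r\mid\mathfrak n$ the operator $T_{\mathfrak r}$ preserves the new subspace and has square $1$ on it. The ring generated there by all the $T_{\mathfrak m}$ is therefore finite over $\mathbb T(\mathfrak n)$. So it has a homomorphism to a field of characteristic $p$ which sends $T_{\mathfrak q}$ to $1$ for $\mathfrak q\nmid\mathfrak n$, and $T_{\mathfrak r}$ to some $\epsilon_{\mathfrak r}=\pm1$.

In this field $\prod_{\mathfrak q}(1-t^{\deg\mathfrak q})=1-qt=1$, the product being over all primes. By (2.2.1) the image of $\sum_{k\ge0}S_kt^k$ is therefore
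$$\frac1{1-t}\prod_{\mathfrak r\mid\mathfrak n}\frac{1-t^{\deg\mathfrak r}}{1-\epsilon_{\mathfrak r}t^{\deg\mathfrak r}}.$$
This is a non-zero rational function of degree $-1$, whereas Proposition 2.5 says that it is a polynomial. $\square$

## 4. Generators of the Eisenstein ideal

**Notation 4.1.** Fix a prime $l\ne p$. Let $G_F$ be the absolute Galois group of $F$, let $G^0\subset G_F$ be that of $\overline{\mathbb F}_q(T)$, and let $\chi:G_F\to\mathbb Z_l^*$ be the cyclotomic character. We write $\mathrm{Fr}_{\mathfrak q}$ for an arithmetic Frobenius element at $\mathfrak q$.

Choose an arithmetic Frobenius element $\sigma$ in a decomposition group at $\infty$. Choose also an element $\tau$ of an inertia group $I_{\mathfrak p}$ at $\mathfrak p$ which topologically generates the maximal pro-$l$ quotient of $I_{\mathfrak p}$; this quotient is isomorphic to $\mathbb Z_l$. Then $\chi(\sigma)=q$ and $\chi(\tau)=1$.

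We quote the following classical result.

**Theorem 4.2.** *The rational $l$-adic Tate module of $J_0(\mathfrak p)$ is free of rank two over $\mathbb T(\mathfrak p)\otimes\mathbb Q_l$. The resulting continuous representation $\rho:G_F\to GL_2(\mathbb T(\mathfrak p)\otimes\mathbb Q_l)$ has determinant $\chi$, and the following holds:*

(i) *at every prime $\mathfrak q\ne\mathfrak p$ of $\mathbf A$ it is unramified, and $\operatorname{Tr}\rho(\mathrm{Fr}_{\mathfrak q})=T_{\mathfrak q}$,*

(ii) *$\operatorname{Tr}\rho(\sigma)=1+q$,*

(iii) *$(\rho(\tau)-1)^2=0$.*

**Proof.** The first assertions and (i) are Drinfeld's reciprocity law [6] together with multiplicity one; see [9] for this form of it. Claim (ii) expresses the split toric reduction of $J_0(\mathfrak p)$ at $\infty$ ([6], [9]). Claim (iii) follows from its semi-stable reduction at $\mathfrak p$ (chapter 5 of [7]) and Grothendieck's criterion [11]. $\square$

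**Lemma 4.3.** *Let $r:G_F\to G$ be a continuous surjection onto a profinite group, unramified at every prime $\mathfrak q\neq\mathfrak p$ of $\mathbf A$. If $P=r(G^0)$ is a pro-$l$ group, then the products of copies of $r(\sigma)$ and $r(\tau)$ are dense in $G$.*

**Proof.** We may assume that $G$ is finite, and must then show that $r(\sigma)$ and $r(\tau)$ generate it. Since $\infty$ has degree one, $G=P\langle r(\sigma)\rangle$. So it is enough to show that the elements $r(\sigma^i\tau\sigma^{-i})$ generate $P$.

If they do not, they lie in a maximal subgroup $Q$ of the $l$-group $P$, which is normal of index $l$ in $P$. As $G=P\langle r(\sigma)\rangle$, the group $Q$ then contains every $G$-conjugate of $r(\tau)$. Moreover $r(I_{\mathfrak p})\subseteq P$ is an $l$-group, so it is generated by $r(\tau)$. Hence the surjection $G^0\to P/Q$ defines a cyclic extension of $\overline{\mathbb F}_q(T)$ of degree $l$ which is unramified at every finite place.

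By Kummer theory this extension is generated by an $l$-th root of a polynomial whose zeros all have multiplicity divisible by $l$. Such a polynomial is an $l$-th power in $\overline{\mathbb F}_q[T]$, a contradiction. $\square$

For $a\ge0$ put $[a]=(q^a-1)/(q-1)$.

**Lemma 4.4.** *Let $\Phi$ and $\nu$ be two by two matrices over a commutative ring with*
$$\operatorname{Tr}\Phi=1+q,\qquad\det\Phi=q,\qquad\operatorname{Tr}\nu=\det\nu=0,$$
*and put $x=\operatorname{Tr}(\Phi\nu)$. If $W$ is a product, in any order, of $a$ copies of $\Phi$ and $b$ copies of $1+\nu$, then*
$$\operatorname{Tr}W-1-q^a\in b[a]x+x^2\mathbb Z[x].$$

**Proof.** From $(\Phi-q)(\Phi-1)=0$ we get $\Phi^a=1+[a](\Phi-1)$. Hence $\operatorname{Tr}\Phi^a=1+q^a$ and $\operatorname{Tr}(\Phi^a\nu)=[a]x$. Since $\det\nu=0$, we have $\nu M\nu=\operatorname{Tr}(M\nu)\nu$ for every matrix $M$. Therefore
$$\operatorname{Tr}(\Phi^{a_1}\nu\,\Phi^{a_2}\nu\cdots\Phi^{a_j}\nu)=[a_1][a_2]\cdots[a_j]\,x^j\qquad(j\geq1,\ a_i\ge0).$$
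Now expand $W$ as a sum of monomials in $\Phi$ and $\nu$. One monomial is $\Phi^a$. After a cyclic permutation every other monomial has the displayed form with $\sum a_i=a$, and exactly $b$ of them have $j=1$. $\square$

**Notation 4.5.** Suppose from now on that $l$ divides $N(\mathfrak p)$. Let $R$ be the completion of $\mathbb T(\mathfrak p)$ at the maximal ideal $(l,\mathfrak E(\mathfrak p))$. It is a local direct factor of $\mathbb T(\mathfrak p)\otimes\mathbb Z_l$, and $R[1/l]$ is a product of fields. Let $\mathfrak P$ be the maximal ideal of $R$, and put $\mathfrak I=\mathfrak E(\mathfrak p)R$. We now write $\rho$ for the component $G_F\to GL_2(R[1/l])$ of the representation above, and put
$$\eta(g)=\operatorname{Tr}\rho(g)-1-\det\rho(g)\qquad(g\in G_F).$$
Then $\eta(\mathrm{Fr}_{\mathfrak q})=\eta_{\mathfrak q}$. Since $\mathfrak I$ is closed in $R[1/l]$, the Chebotarev density theorem shows that $\eta(g)\in\mathfrak I$ for all $g$.

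**Theorem 4.6.** *The element $x=\eta(\sigma\tau)$ satisfies $\mathfrak I=xR$ and $R=\mathbb Z_l[x]$. In particular $R$ is a complete intersection, hence Gorenstein.*

**Proof.** We first show that $\rho(G^0)$ is a pro-$l$ group. For $g\in G^0$ we have $\det\rho(g)=1$, so the Cayley–Hamilton theorem gives
$$(\rho(g)-1)^2=\eta(g)\rho(g).$$
The commutative ring $B=R+R\rho(g)$ is finite over $\mathbb Z_l$, and $\eta(g)\in\mathfrak P$ is nilpotent modulo $l$. Hence $\rho(g)-1$ is nilpotent in $B/lB$, and so $\rho(g)^{l^k}\to1$ as $k\to\infty$. Thus every finite continuous quotient of $\rho(G^0)$ is an $l$-group, and Lemma 4.3 applies to $\rho$.

By Theorem 4.2 the matrices $\Phi=\rho(\sigma)$ and $\nu=\rho(\tau)-1$ satisfy the hypotheses of Lemma 4.4; here we use that a nilpotent matrix over a product of fields has trace and determinant zero. Moreover $\operatorname{Tr}(\Phi\nu)=\eta(\sigma\tau)=x$. So if $g$ is a product of $a$ copies of $\sigma$ and $b$ copies of $\tau$, then
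$$\eta(g)\in b[a]x+x^2\mathbb Z[x].\tag{4.6.1}$$
By Lemma 4.3 the images of these products are dense in $\rho(G_F)$. The set $x\mathbb Z_l[x]$ is a $\mathbb Z_l$-submodule of $R$, hence closed. Therefore $\eta(g)\in x\mathbb Z_l[x]$ for all $g\in G_F$.

In particular every $\eta_{\mathfrak q}$ lies in $x\mathbb Z_l[x]$. These elements generate the ideal $\mathfrak I$ and the $\mathbb Z_l$-algebra $R$, and $x\in\mathfrak I$. This proves both equalities. Finally, $R$ is free of finite rank over $\mathbb Z_l$ and is generated by one element, so it is the quotient of $\mathbb Z_l[X]$ by a monic polynomial. $\square$

**Proof of Theorem 1.4.** At a prime ideal which does not contain $\mathfrak E(\mathfrak p)$ there is nothing to prove. By Theorem 1.2 the other prime ideals are the ideals $(l,\mathfrak E(\mathfrak p))$ with $l\mid N(\mathfrak p)$, and such an $l$ is different from $p$. By Theorem 4.6 the Eisenstein ideal is principal in the completion at such an ideal. By Nakayama's lemma it is then principal in the localization. $\square$

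The linear term in (4.6.1) also gives the explicit generators found in Theorem 5.13 of [15]. Recall the homomorphism $s$ of Definition 3.4.

**Proposition 4.7.** *For a prime $\mathfrak q\neq\mathfrak p$, the element $\eta_{\mathfrak q}$ generates $\mathfrak I$ if and only if*
$$\frac{|\mathfrak q|-1}{q-1}\,s(\mathfrak q\bmod\mathfrak p)\not\equiv0\pmod l.$$

**Proof.** By class field theory [12] there is an abelian extension of $F$ with group $\mathbf f^*/\mathbb F_q^*$ which is unramified outside $\mathfrak p$ and split at $\infty$, and in which $\mathrm{Fr}_{\mathfrak q}$ is the class of $\mathfrak q$. Composing with $s$ modulo $l$ gives a surjection $\kappa:G_F\to\mathbb F_l$ with $\kappa(\sigma)=0$. Lemma 4.3 applies to the image of $(\rho,\kappa)$, and in particular $\kappa(\tau)\ne0$.

The ideal $\mathfrak I$ is non-zero, as it has finite index in $R$. So $x$ is a basis of the $\mathbb F_l$-vector space $\mathfrak I/\mathfrak P\mathfrak I$. For $g$ as in (4.6.1) we have $\kappa(g)=b\kappa(\tau)$ and $\chi(g)=q^a$, so
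$$\kappa(\tau)\,\eta(g)=\kappa(g)\,\frac{\chi(g)-1}{q-1}\,x\qquad\text{in }\mathfrak I/\mathfrak P\mathfrak I.$$
Both sides are continuous functions of $(\rho(g),\kappa(g))$, so by density the identity holds for all $g\in G_F$. Take $g=\mathrm{Fr}_{\mathfrak q}$ and apply Nakayama's lemma. $\square$
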